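\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ls}{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\BMO}{\mathrm{BMO}}

\title{Global Classical Solutions to the Compressible Navier--Stokes Equations with Slip Boundary Conditions in 3D Bounded Domains for Data Small in Critical Norms}
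\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the barotropic compressible Navier--Stokes equations in a smooth bounded three-dimensional domain with slip boundary conditions. Cai and Li obtained global classical solutions when the initial energy is small in terms of the $H^s$-norm of the velocity, $s>1/2$. We replace the assumptions on the velocity by smallness in one critical norm. For any bounded initial density of small potential energy, vacuum included, it suffices that the velocity be small in $H^{1/2}$ or in a larger critical Besov space. If $\lambda<7\mu$, it also suffices that $\int\rho_0|u_0|^3dx$ be small. Without vacuum, it suffices that the momentum be small in the Koch--Tataru space $\BMO^{-1}$, so that the energy may be arbitrarily large. In each case the density may oscillate strongly, and the threshold does not depend on its regularity. We also show that the pointwise bound on the density which underlies the theory for $s>1/2$ is false for $s=1/2$.
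\end{abstract}

\section{Introduction}

The density $\rho\ge0$ and the velocity $u$ of a viscous barotropic gas in a smooth bounded domain $\Om\subset\R^3$ obey
\begin{equation}\label{ns}
\begin{cases}\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-Lu+\na P=0,\end{cases}
\qquad L\triangleq\mu\Delta+(\mu+\lambda)\na\dv .
\end{equation}
Here $P=a\rho^\gamma$ with $a>0$ and $\gamma>1$, and the constant viscosities satisfy $\mu>0$ and $2\mu+3\lambda\ge0$. We write $\nu\triangleq2\mu+\lambda$. We prescribe
\begin{equation}\label{ic}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=\rho_0u_0,
\end{equation}
and the slip condition
\begin{equation}\label{bc}
u\cdot n=0,\qquad \curl u\times n=-Au\qquad\text{on }\pa\Om,
\end{equation}
where $n$ is the outer normal and $A$ is a smooth symmetric matrix field preserving the tangent planes. Both $n$ and $A$ are extended smoothly to $\overline\Om$, and $D(n)$ is the symmetric part of $\na n$. We always work in one of the two settings of \cite{CL}:
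\begin{itemize}
\item[(H)] Either $\Om$ is simply connected and $A\ge0$ on $\pa\Om$; or $2\mu+3\lambda>0$ and $A+2D(n)\ge0$ on $\pa\Om$, this matrix being positive definite on a set of positive area if $\Om$ is axially symmetric.
\end{itemize}

Global smooth solutions near a constant state go back to Matsumura--Nishida \cite{MN}, and global weak solutions with large data to Lions \cite{L} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}. Hoff \cite{H1,H2} developed a theory for small energy and merely bounded density. Building on it, Huang--Li--Xin \cite{HLX} constructed global classical solutions in $\R^3$ with vacuum and large oscillations. Cai--Li \cite{CL} did so for \eqref{ns}--\eqref{bc}, and Fan--Li \cite{FL} treated the no-slip condition when there is no vacuum near the boundary. In \cite{HLX,CL} the energy has to be small in terms of an $H^s$-norm of $u_0$ with $s>1/2$. The scaling-invariant conditions of Wen \cite{W} and Xu--Zhong \cite{XZ2} in $\R^3$ involve $\|\na u_0\|_{L^2}$. So does the recent theorem of Xu--Zhong \cite{XZ1} in bounded domains, which gives strong solutions when $\na u_0$ and the pressure deviation are small in $L^2$.

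For incompressible flow, on the other hand, it is enough that $u_0$ be small in a norm invariant under $u_0\mapsto ku_0(k\,\cdot)$: in $H^{1/2}$ (Fujita--Kato \cite{FK}), in $L^3$ (Kato \cite{K}), or in $\BMO^{-1}$ (Koch--Tataru \cite{KT}). The critical theory for \eqref{ns} was started by Danchin \cite{D} and extended in \cite{CD,CMZ1,DT,GSY}. It takes $u_0$ small in $B^{3/p-1}_{p,1}$ with $p<6$ and $\rho_0$ close to a positive constant in $B^{3/p}_{p,1}\subset L^\infty$; the problem is ill-posed in these spaces for $p>6$ \cite{CMZ2}. Critical $L^2$-based velocities with large density variations have been treated for inhomogeneous incompressible fluids \cite{Z,HSWZ} and for the pressureless system \cite{WWX}. Global results in or near $\BMO^{-1}$ are known for incompressible fluids of almost constant density \cite{DV,HN}, and for radial flows with density-dependent viscosity \cite{Ha}. The purpose of this paper is to prove theorems of Fujita--Kato, Kato and Koch--Tataru type for \eqref{ns}--\eqref{bc} with large density oscillations.

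We first fix some notation. Integrals and function spaces are over $\Om$ unless indicated otherwise, $\bar f$ is the mean of $f$, and $\dot f\triangleq f_t+u\cdot\na f$. We assume $\bar\rho\triangleq\bar\rho_0>0$ and put
\[
V\triangleq\{v\in H^1:\ v\cdot n=0\text{ on }\pa\Om\},\qquad
G(\rho)\triangleq\frac{a}{\gamma-1}\big(\rho^\gamma-\bar\rho^\gamma-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)\big).
\]
The energy $\mathcal E(t)\triangleq\int(\frac12\rho|u|^2+G(\rho))dx$ is nonincreasing.

\begin{definition}
Fix $q\in(3,6)$. The data are \emph{regular} if $\rho_0\ge0$, $\rho_0,P(\rho_0)\in W^{2,q}$, $u_0\in H^2$ satisfies \eqref{bc}, and $-Lu_0+\na P(\rho_0)=\sqrt{\rho_0}\,g$ for some $g\in L^2$. A solution on $[0,T^*)$ is \emph{classical} if, for $0<\tau<T<T^*$,
\begin{equation}\label{class}
\begin{cases}
\rho,P\in C([0,T];W^{2,q}),\quad u\in C([0,T];H^2)\cap L^\infty(\tau,T;W^{3,q}),\\
u_t\in L^2(0,T;H^1)\cap L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1),\quad \sqrt\rho u_t\in L^\infty(0,T;L^2).
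\end{cases}
\end{equation}
\end{definition}

We use three critical quantities, the first for $2<p<3$:
\begin{align*}
[u_0]_p&\triangleq\sup_{0<r\le1}r^{1-3/p}\inf_{v\in W^{1,p}_0}\big(\|\sqrt{\rho_0}(u_0-v)\|_{L^p}+r\|\na v\|_{L^p}\big),\\
\|u_0\|_{L^{3,\infty}(\rho_0)}&\triangleq\sup_{k>0}k\Big(\int_{\{|u_0|>k\}}\rho_0\,dx\Big)^{1/3}\le\Big(\int\rho_0|u_0|^3dx\Big)^{1/3},\\
\|f\|_{\BMO^{-1}}&\triangleq\sup_{x_0\in\overline\Om,\ 0<r\le1}\ \sup\Big\{r^{-3/2}\!\int f\cdot v\,dx:\ v\in V,\ \operatorname{supp}v\subset B_r(x_0),\ \|v\|_{H^1}\le1\Big\}.
\end{align*}
They are compared with the usual norms in Remarks \ref{r1} and \ref{r2}. Our main result is the following.

\begin{theorem}\label{th1}
Assume {\rm(H)}. There is $p\in(2,3)$, depending only on $\Om,A,\mu,\lambda$, such that for any $0<\underline\rho\le\hat\rho$ there are $\ve,C>0$ with the following property. Let the data be regular, let
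\begin{equation}\label{dens}
0\le\rho_0\le\hat\rho,\qquad\int G(\rho_0)dx\le\ve,
\end{equation}
and let one of the following conditions hold:
\begin{itemize}
\item[\rm(i)] $[u_0]_p\le\ve$;
\item[\rm(ii)] $\|u_0\|_{L^{3,\infty}(\rho_0)}\le\ve$, $\lambda<7\mu$, and the mean density satisfies $\bar\rho\ge\underline\rho$;
\item[\rm(iii)] $\|\rho_0u_0\|_{\BMO^{-1}}\le\ve$ and $\rho_0\ge\underline\rho$ in $\Om$.
\end{itemize}
Then \eqref{ns}--\eqref{bc} has a unique classical solution on $[0,\infty)$, and
\begin{equation}\label{main}
\|\rho(t)\|_{L^{12\gamma}}+\min\{1,t\}^{1/\gamma}\|\rho(t)\|_{L^\infty}\le C\qquad(t>0).
\end{equation}
The constants $\ve,C$ depend only on $\Om,A,\mu,\lambda,a,\gamma,\hat\rho$ and, in cases {\rm(ii)} and {\rm(iii)}, on $\underline\rho$.

Moreover, for $\ell\in(3,\infty)$ there are $C_1,\eta_1>0$, depending in addition on $\bar\rho$ and $\ell$, such that for $t\ge2$
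\begin{gather}
\|\rho-\bar\rho\|_{L^\ell}+\|u\|_{W^{1,6}}+\|\sqrt\rho\dot u\|_{L^2}^2\le C_1e^{-\eta_1t},\label{decay}\\
\|\na\rho\|_{L^\ell}\ge C_1^{-1}e^{\eta_1t}\quad\text{if $\rho_0$ vanishes at some point of $\Om$.}\label{growth}
\end{gather}
\end{theorem}

The proof in \cite{CL} rests on the bound $\rho\le2\hat\rho$, which is also part of the conclusion there. Our second result shows that no such bound survives at $s=1/2$.

\begin{theorem}\label{th2}
Let $\Om$ be the unit ball, $A=0$ and $\rho_0\equiv1$. For all $K>1$ and $\eta>0$ there is $u_0\in C_c^\infty(\Om)$ with $\|u_0\|_{H^{1/2}}\le\eta$ such that the classical solution is global and $\sup_{\Om\times(0,\eta)}\rho>K$.
\end{theorem}

\begin{remark}\label{r1}
Put $s_p=3/p-1$. For $0<s<1/p$ one has $(L^p,W_0^{1,p})_{s,\infty}=B^s_{p,\infty}(\Om)$, see \cite[Section 4.3]{T}, and $0<s_p<1/p$. Hence
\begin{equation}\label{emb}
[u_0]_p\le C\|u_0\|_{B^{s_p}_{p,\infty}}\le C\|u_0\|_{B^{1/2}_{2,\infty}}\le C\|u_0\|_{H^{1/2}}.
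\end{equation}
So case (i) contains the endpoint $s=1/2$, with vacuum and for all admissible $\mu,\lambda,\gamma$. It also contains the hypotheses of \cite{CL}. Indeed, if $\|u_0\|_{H^s}\le M$ with $s>1/2$, then for some $\vartheta>0$
\[
[u_0]_p\le C\sup_{0<r\le1}\min\{Mr^{\vartheta},\ r^{-s_p}\|\sqrt{\rho_0}u_0\|_{L^p}\}.
\]
By interpolation between $L^2$ and $L^3$, this tends to zero with $\mathcal E(0)$ when $M$ is fixed. The smallness condition of \cite{XZ1} is likewise a special case of \eqref{dens} and (i), although \cite{XZ1} asks for less regular data.
\end{remark}

\begin{remark}\label{r2}
If the zero extension of $f$ equals $\dv\mathbb F$ with $\mathbb F\in\BMO(\R^3)$, then $\|f\|_{\BMO^{-1}}\le C\|\mathbb F\|_{\BMO}$. To see this, extend $v$ to an element of $H_0^1(B_{2r}(x_0))$, subtract from $\mathbb F$ its mean on this ball, and integrate by parts. Thus (iii) covers momenta that are small in the sense of \cite{KT}. For example, take any $\rho_0\in W^{2,q}$ with $\rho_0\ge\underline\rho$ and \eqref{dens}, a nonzero $\chi\in C_c^\infty(\Om)$, and
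\[
u_0=c\,\ve\rho_0^{-1}\na(\chi\sin kx_1).
\]
For a small $c$ independent of $k$, condition (iii) holds, while the energy grows like $k^2$.
\end{remark}

\begin{remark}
We do not know whether $\lambda<7\mu$ can be dropped from (ii), or whether (iii) has a version with vacuum. The restriction $\lambda<7\mu$ is familiar from the $L^3$ energy inequality, see \cite{SWZ}. The regularity of the data is used only qualitatively, but we do not construct solutions for rough data.
\end{remark}

Let us describe the proof. The new estimates concern a time interval $[0,T_0]$ whose length is independent of the data. At time $T_0$ the solution satisfies the hypotheses of \cite{CL}, and its later behavior, including \eqref{decay} and \eqref{growth}, comes from that paper.

Because of Theorem \ref{th2}, we bound $\rho(t)$ only in $L^m$ on balls of radius $\sqrt t$, for a large $m$. We show that the integral of the effective viscous flux along particle paths is small in $\BMO$ as a function of the initial position. The John--Nirenberg inequality then takes the place of Zlotnik's inequality. This step needs only a Carleson norm of the velocity modelled on that of \cite{KT}, together with the splitting of $u$ into a pressure part and a remainder, as in \cite{H2,SWZ}.

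To recover the Carleson norm we use Hoff's estimates \cite{H1} for $\dot u$ with a spatial weight. As in \cite{CL}, $\dot u$ is corrected so as to be tangent to the boundary. We also write the friction term as a volume integral, after which no boundary integrals appear. In case (ii) the weight is a power of a solution to a Schr\"odinger equation with potential $\rho_0/t$, in the spirit of Agmon \cite{Ag}. In case (iii) we test the momentum equation with a time primitive of $u$, a classical device, and control the convection by Carleson's embedding theorem.

Section 2 collects the tools. Sections 3 and 4 contain the estimates for the density and for the velocity, respectively. The two theorems are proved in Section 5.

\section{Preliminaries}

We write $f\ls g$ if $f\le Cg$, where $C$ depends only on the parameters on which $\ve$ may depend in Theorem \ref{th1}. We put $\cD v\triangleq(v,\na v)$.

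We begin with what is needed from \cite{CL}, numbered as in the arXiv version.

\begin{lemma}\label{loc}
For regular data there is a unique classical solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then for every $\tau\in(0,T^*)$
\begin{equation}\label{blow}
\sup_{\tau\le t<T^*}\big(\|\rho\|_{L^\infty}+\|u\|_{H^1}+\|\sqrt\rho\dot u\|_{L^2}\big)+\int_\tau^{T^*}\|\dot u\|_{H^1}^2dt=\infty.
\end{equation}
\end{lemma}

The first assertion is \cite[Lemma 2.1]{CL}, with $u_t\in L^2(0,T;H^1)$ from Lemma 4.2 there. The second is not stated separately in \cite{CL}, but it is what Sections 4, 5.1 and 6 of that paper prove: the higher order estimates of Lemmas 4.1--4.5 use the smallness of the energy only through a bound for the left side of \eqref{blow}.

\begin{lemma}[{\cite[Theorems 1.1, 1.2 and 1.4]{CL}}]\label{CL}
Given $\rho^*,M>0$, there is $\ve^*>0$ depending only on $\Om,A,\mu,\lambda,a,\gamma,\rho^*,M$ with the following property. If regular data satisfy $\rho_0\le\rho^*$, $\|u_0\|_{H^1}\le M$ and $\mathcal E(0)\le\ve^*$, then $T^*=\infty$ and $\rho\le2\rho^*$. Moreover, \eqref{decay} and \eqref{growth} hold for $t\ge1$, with constants depending also on $\bar\rho$ and $\ell$.
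\end{lemma}

Next, the bilinear form of $-L$ with the boundary condition \eqref{bc} is
\[
Q(v,w)\triangleq\int(\nu\dv v\dv w+\mu\curl v\cdot\curl w)dx+\mu\int_{\pa\Om}Av\cdot w\,dS,\qquad v,w\in V.
\]
Under (H) it is coercive, $\|v\|_{H^1}^2\ls Q(v,v)$; see \cite[Sections 3 and 6]{CL}. The momentum equation reads
\begin{equation}\label{weak}
\int\rho\dot u\cdot v\,dx+Q(u,v)=\int P\dv v\,dx\qquad(v\in V).
\end{equation}
For $v,w\in V$, integration by parts gives
\[
\int(\dv v\dv w+\curl v\cdot\curl w)dx=\int\na v\cdot\na w\,dx+\int_{\pa\Om}D(n)v\cdot w\,dS.
\]
Hence $Q(v,w)=\int\fq(v,w)dx$, where, with $S=\mu(A+D(n))$,
\[
\fq(v,w)\triangleq\mu\na v\cdot\na w+(\mu+\lambda)\dv v\dv w+\dv\big((Sv\cdot w)n\big).
\]
This is a symmetric bilinear expression in $\cD v$ and $\cD w$ with smooth coefficients. Since $\mu+\lambda>0$, for every $\eta>0$ we have pointwise
\begin{equation}\label{gard}
|\fq(v,w)|\ls|\cD v||\cD w|,\qquad\fq(v,v)\ge(\mu-\eta)|\na v|^2-C_\eta|v|^2 .
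\end{equation}
For $v\in V$ and a Lipschitz function $\psi$, expanding the products gives
\begin{equation}\label{ims}
Q(\psi v,\psi v)-Q(v,\psi^2v)=\int\big(\mu|\na\psi|^2|v|^2+(\mu+\lambda)(v\cdot\na\psi)^2\big)dx\le\nu\int|\na\psi|^2|v|^2dx.
\end{equation}

The following estimate of the effective viscous flux is proved as in \cite[Lemma 2.9]{CL}.

\begin{lemma}\label{lz}
Let $P\in W^{2,q}$, and let $z$ solve $Lz=\na P$ with the boundary condition \eqref{bc}. Then
$\|z\|_{W^{1,6}}+\|\nu\dv z-P\|_{L^\infty}\ls\|P\|_{L^6}$.
\end{lemma}

\begin{proof}
Coercivity gives $\|z\|_{L^6}\ls\|P\|_{L^2}$, and the $W^{1,6}$ bound follows from \cite[Lemma 2.4]{CL}. The function $F=\nu\dv z-P$ has mean $-\bar P$ and satisfies $\na F=\mu\curl\curl z$. On $\pa\Om$ we have $n\times\curl z=Az=n\times(Az\times n)$. Therefore, for smooth $\zeta$,
\[
\int\na F\cdot\na\zeta\,dx=\mu\int\curl(Az\times n)\cdot\na\zeta\,dx .
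\]
The estimate for the Neumann problem \cite[Lemma 4.27]{NS} yields $\|\na F\|_{L^6}\ls\|z\|_{W^{1,6}}$, and $W^{1,6}\subset L^\infty$.
\end{proof}

We turn to local estimates. For $x\in\overline\Om$ and a weight $\vp>0$, set
\[
\Om_r(x)\triangleq\Om\cap B_r(x),\qquad\av f_{\ell,r}(x)\triangleq r^{-3/\ell}\|f\|_{L^\ell(\Om_r(x))},\qquad\|f\|_\vp^2\triangleq\int|f|^2\vp\,dx.
\]
All radii will be small in terms of $\Om$, so $\Om_r(x)$ contains a ball of radius comparable to $r$. The letter $\kappa\ge2$ denotes a constant which depends only on $\Om$ and may increase from line to line. By covering, a local estimate that holds at all centers remains true, with a larger $\kappa$, when the radius is multiplied by a fixed factor. We use this without comment.

Besides the scaled Sobolev and Morrey inequalities, we need the Poincar\'e inequality
\begin{equation}\label{poin}
\av{f-c}_{6,r}\ls r\av{\na f}_{2,\kappa r}.
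\end{equation}
Here $c$ is the mean of $f$ on $\Om_r(x)$; one may also take $c=0$ if $f|_{\pa\Om}=0$ and $\operatorname{dist}(x,\pa\Om)\le r$. If $|\na\vp|\le\vp/r$, the values of $\vp$ on any $\Om_{\kappa r}(x)$ are comparable, and Fubini's theorem gives
\begin{equation}\label{fub}
\int|f|\vp\,dx\ls\int\av f_{1,r}\vp\,dx,\qquad\int\av f_{1,\kappa r}\vp\,dx\ls\int|f|\vp\,dx .
\end{equation}

\begin{lemma}\label{lame}
If $h\in W^{2,6}$ satisfies \eqref{bc} and $\ell\in\{12/7,2,4\}$, then
\[
\av{\na^2h}_{\ell,r}\ls\av{Lh}_{\ell,2r}+r^{-1}\av{\cD h}_{\max\{\ell,2\},\kappa r}.
\]
\end{lemma}

\begin{proof}
Let $c$ be the mean of $h$ on $\Om_{2r}(x)$. Put $k=c$ if $\operatorname{dist}(x,\pa\Om)>2r$, and $k=c-(c\cdot n)n$ otherwise. Since $c\cdot n=(c-h)\cdot n+h\cdot n$ and $h\cdot n$ vanishes on $\pa\Om$, \eqref{poin} gives
\[
r^{-1}\av{h-k}_{6,2r}+\|k\|_{C^2}\ls\av{\cD h}_{2,\kappa r}.
\]
Let $\chi$ be a standard cutoff for $B_r(x)\subset B_{2r}(x)$, and let $v=\chi(h-k)$. On $\pa\Om$ we have $v\cdot n=0$ and $\curl v\times n+Av=g$, where
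\[
g=\big(\na\chi\times(h-k)\big)\times n-\chi(\curl k\times n+Ak).
\]
By \cite{ADN}, $\|v\|_{W^{2,\ell}}\ls\|Lv\|_{L^\ell}+\|g\|_{W^{1,\ell}}+\|v\|_{L^\ell}$. The functions on the right are supported in $B_{2r}(x)$ and satisfy
\[
|Lv|+|\cD g|+|v|\ls|Lh|+r^{-1}|\na h|+r^{-2}|h-k|+r^{-1}\|k\|_{C^2}.
\]
The lemma follows.
\end{proof}

The next lemma lists three classical facts: the John--Nirenberg inequality on the space of homogeneous type $\Om$ \cite{CW}, Carleson's embedding theorem \cite[Chapter II]{St}, and Hardy's inequality. In the first two, the required bounds on larger balls follow by covering.

\begin{lemma}\label{harm}
{\rm(1)} Suppose that $\av f_{1,r}\le K$ and $\inf_{c\in\R}\av{f-c}_{1,R}\le K$ for all centers and all $R\le r$. Then the mean of $\exp(|f|/(CK))$ on each $\Om_{2r}(x)$ is at most $C$, where $C=C(\Om)$.

{\rm(2)} Let $\mathfrak m$ be a measure on $\Om\times(0,t)$ with $\mathfrak m(\Om_R(x)\times(0,R^2))\le KR^3$ for all $x$ and all $R\le\sqrt t$. Then $\int\av f_{1,\sqrt s}^2(x)\,d\mathfrak m(x,s)\ls K\|f\|_{L^2}^2$.

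{\rm(3)} $\int_0^t|\int_s^tf(s')ds'|^2ds\le4\int_0^ts^2|f(s)|^2ds$.
\end{lemma}

Finally, we derive the equation for the material derivative. Put
\begin{equation}\label{U}
\omega(v)\triangleq\big(v\cdot(u\cdot\na)n\big)n,\qquad U\triangleq\dot u+\omega(u).
\end{equation}
Then $|\omega(v)|\ls|u||v|$ and $|\cD\omega(v)|\ls|\cD u||\cD v|$. On $\pa\Om$, $U\cdot n$ is the material derivative of $u\cdot n$, so $U\in V$.

\begin{lemma}\label{mat}
For almost every $t\in(0,T^*)$ and all $v\in V$,
\[
\Big|\int\rho\dot U\cdot v\,dx+Q(U,v)\Big|\ls\int\Big((|\cD u|^2+P|\cD u|)|\cD v|+\rho(|u||U|+|u|^3)|v|\Big)dx .
\]
\end{lemma}

\begin{proof}
By density we may take $v$ smooth. Let $\mathcal R$ denote any term bounded by the right side. For $w\in H^1$ put $I(w)=\int(\rho\dot u\cdot w+\fq(u,w)-P\dv w)dx$, so that $I=0$ on $V$. We differentiate $I(v)=0$ in time, using
\[
\frac d{dt}\int f\,dx=\int(\dot f+f\dv u)dx,\qquad(\pa_if)^{\textstyle\cdot}=\pa_i\dot f-\pa_iu\cdot\na f,\qquad\dot P=-\gamma P\dv u .
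\]
As $\dot v=u\cdot\na v$, the result is
\[
\int\big(\rho\ddot u\cdot v+\fq(\dot u,v)\big)dx+I(u\cdot\na v)=\mathcal R .
\]
Since $u\cdot\na(v\cdot n)=0$ on $\pa\Om$, the field $u\cdot\na v+\omega(v)$ lies in $V$. Hence $I(u\cdot\na v)=-I(\omega(v))=\mathcal R$. Replacing $\dot u$ by $U$ costs another $\mathcal R$, because $|\cD\omega(u)|\ls|\cD u|^2$ and the material derivative of $\omega(u)$ is $O(|u||U|+|u|^3)$.
\end{proof}

\section{A priori estimates (I): the density}

We first fix the exponents. By Hardy's inequality in $\R^3$, an extension operator and coercivity, there is $\alpha_1\in(0,1]$ depending only on $\Om,A,\mu,\lambda$ such that
\begin{equation}\label{hardy}
\frac{\nu\alpha_1^2}4\int\frac{|f|^2}{|x-x_0|^2}dx\le\frac12Q(f,f)\qquad(f\in V,\ x_0\in\overline\Om).
\end{equation}
Set
\[
\beta\triangleq4/\alpha_1,\qquad p\triangleq2\beta/(\beta-1)\in(2,3),\qquad m\triangleq\max\{12\gamma,\beta\}.
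\]

Let $(\rho,u)$ be the solution given by Lemma \ref{loc}, with $\rho_0\le\hat\rho$. By \eqref{class} and elliptic regularity, $u\in L^2(0,T;W^{2,6})$ for $T<T^*$. So $u$ has a flow $X(t,y)$ consisting of $C^1$ diffeomorphisms of $\overline\Om$. Define the compression factor $\sigma$ by $\sigma(X(t,y),t)=1/\det\na_yX(t,y)$. Then
\begin{equation}\label{sig}
\sigma(X(t,y),t)=\exp\Big(-\int_0^t\dv u(X(s,y),s)ds\Big),\qquad\rho(X,t)=\rho_0(y)\sigma(X,t).
\end{equation}
In particular $\rho\le\hat\rho\sigma$. With
\[
e(x,s)\triangleq|u|^2+s|\cD u|^2+s^2|U|^2+s^3|\cD U|^2,
\]
and with suprema over $x\in\overline\Om$ and $0<t\le T$, we define
\begin{align*}
A_1(T)&\triangleq\sup\big(\sqrt t\,|u(x,t)|+t\av{\cD u(t)}_{4,\sqrt t}(x)\big),\\
A_2(T)&\triangleq\sup\int_0^t\av{e(s)}_{1,\sqrt t}(x)\,ds,\qquad\quad
A_3(T)\triangleq\sup\av{\sigma^m(t)}_{1,\sqrt t}(x).
\end{align*}
Let $T_\de\triangleq\de^6$ in cases (i) and (ii), and $T_\de\triangleq\de^2$ in case (iii). The central estimate is the following.

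\begin{proposition}\label{pr}
There is $\de_0\in(0,1/4]$, depending only on the parameters listed for $\ve$ in Theorem \ref{th1}, with the following property. Let $0<\de\le\de_0$ and $\|\rho_0-\bar\rho\|_{L^1}\le\de$, and let one of {\rm(i)--(iii)} hold with $\ve=\de^{3/2}$. If $T<T^*$, $T\le T_\de$ and
\begin{equation}\label{boot}
A_1(T)\le2\de,\qquad A_2(T)\le2\de^2,\qquad A_3(T)\le200,
\end{equation}
then
\begin{equation}\label{boot2}
A_1(T)\le\de,\qquad A_2(T)\le\de^2,\qquad A_3(T)\le100 .
\end{equation}
\end{proposition}

\begin{proof}
This follows from Lemmas \ref{lden} and \ref{lclose} below.
\end{proof}

The hypotheses of the proposition, including \eqref{boot}, are in force until the end of Section 4. Implicit constants do not depend on $\de$ or $T$, and $\de_0$ will be decreased finitely many times. Note that $T\le\de^2$ in all cases.

For $0<s\le T$, \eqref{boot} and covering give
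\begin{equation}\label{basic}
|X(s,y)-y|\le4\de\sqrt s\le\sqrt s,\qquad
\av\sigma_{m,r}+\av\rho_{m,r}+\av P_{6,r}\ls1\quad(r\ge\sqrt s),
\end{equation}
and $\|\rho\|_{L^m}+\|P\|_{L^6}\ls1$. Write $u=h+z$, with $z$ as in Lemma \ref{lz}. Then $h$ satisfies \eqref{bc} and
\begin{equation}\label{hz}
Lh=\rho\dot u,\qquad\|z\|_{W^{1,6}}+\|z\|_{L^\infty}+\|\nu\dv z-P\|_{L^\infty}\ls1 .
\end{equation}

\begin{lemma}
At time $s\in(0,T]$, with $r=\sqrt s$, every $f\in H^1$ satisfies
\begin{equation}\label{mult}
\av{\sigma f}_{4,r}+\av{\sqrt\rho f}_{4,r}\ls\av f_{2,\kappa r}+r\av{\na f}_{2,\kappa r}.
\end{equation}
If $|\na\vp|\le\vp/r$, then
\begin{equation}\label{trans}
\|\sqrt\rho f\|_\vp\ls\|\cD f\|_\vp,\qquad\|\sqrt{\rho_0}f\|_\vp^2\ls\|\sqrt\rho f\|_\vp^2+s\|\na f\|_\vp^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $m\ge12$, the left side of \eqref{mult} is $\ls\av f_{6,r}$, and \eqref{poin} applies. Squaring and using \eqref{fub} gives the first part of \eqref{trans}.

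The flow maps $\Om_r(x)$ into $\Om_{2r}(x)$, so $\av{\rho_0}_{1,r}\ls\av\rho_{1,2r}$. If $c$ is the mean of $f$ on $\Om_{2r}(x)$, it follows that
\[
\av{\rho_0|f|^2}_{1,r}\ls|c|^2\av\rho_{1,2r}+\av{f-c}_{6,2r}^2\ls\av{\rho|f|^2}_{1,2r}+\av{f-c}_{6,2r}^2 .
\]
Now \eqref{poin} and \eqref{fub} give the second part.
\end{proof}

We measure the smoothness of $h=h(\cdot,s)$ at the scale $\sqrt s$ by
\[
\Lambda(x,s)\triangleq\sup_{y\ne y'\in\Om_{2\sqrt s}(x)}\Big\{\frac{|h(y)-h(y')|}{|y-y'|}+\Big(\frac{\sqrt s}{|y-y'|}\Big)^{1/4}|\na h(y)-\na h(y')|\Big\}.
\]

\begin{lemma}
At time $s\in(0,T]$, with $r=\sqrt s$,
\begin{gather}
\av{\cD u}_{4,r}\ls r\av{\sqrt\rho\dot u}_{2,\kappa r}+\av{\cD u}_{2,\kappa r}+\av{\cD z}_{6,\kappa r},\label{l4}\\
s\av{\na^2h}_{4,r}+r\av{\cD h}_{4,r}\ls\av e_{1,\kappa r}^{1/2}+s^{1/4}.\label{h2}
\end{gather}
Moreover, for all $x\in\overline\Om$ and $\tau\le T$,
\begin{equation}\label{Lam}
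\int_{\tau/2}^\tau\Lambda(x,s)\,ds\ls\de .
\end{equation}
\end{lemma}

\begin{proof}
The embedding $W^{1,12/7}\subset L^4$ and Lemma \ref{lame} give
\begin{equation}\label{h4}
\av{\cD h}_{4,r}\ls r\av{\rho\dot u}_{12/7,\kappa r}+\av{\cD h}_{2,\kappa r}.
\end{equation}
Since $\av{\sqrt\rho}_{12,\kappa r}\ls1$, this implies \eqref{l4}.

Next, $s|\dot u|\ls s|U|+|u|$ by \eqref{U} and \eqref{boot}. So \eqref{mult} yields $s\av{\rho\dot u}_{4,r}\ls\av e_{1,\kappa r}^{1/2}$. Also $r\av{\cD z}_{6,r}\ls r^{1/2}$ by \eqref{hz}. Inserting these bounds in \eqref{h4} estimates the second term in \eqref{h2}. Lemma \ref{lame} with $\ell=4$ then estimates the first.

Finally, Morrey's inequality and \eqref{h2} show that $\Lambda\ls s^{-1/2}\av e_{1,\kappa\sqrt s}^{1/2}+s^{-1/4}$. By the Cauchy--Schwarz inequality, the integral in \eqref{Lam} is $\ls A_2(T)^{1/2}+\tau^{3/4}\ls\de$.
\end{proof}

The bounds \eqref{Lam} cannot be summed over all dyadic $\tau$. The next lemma gives a substitute for
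\[
\Psi_t(y)\triangleq\int_0^t\dv h(X(s,y),s)\,ds .
\]

\begin{lemma}\label{lbmo}
For $0<\tau\le t\le T$ and $x\in\overline\Om$,
\begin{equation}\label{bmo}
\av{\Psi_\tau}_{1,\sqrt\tau}(x)\ls\de,\qquad\operatorname*{osc}_{\Om_{\sqrt\tau}(x)}(\Psi_t-\Psi_\tau)\ls\de .
\end{equation}
\end{lemma}

\begin{proof}
Put $r=\sqrt\tau$, and let $\|\cdot\|$ be the norm of $L^2(\Om_{2r}(x)\times(0,\tau))$. We square \eqref{mult} and \eqref{h2} and integrate over the centers and in time. Using \eqref{boot}, $|z|\ls1$ and $\tau\le\de^2$, we get
\begin{equation}\label{car}
\|h\|+\|\sqrt s\,\na h\|+\|s\na^2h\|+\|\sigma u\|\ls\de r^{3/2}.
\end{equation}
Let $\theta(\cdot,s)=\int_s^\tau\dv h(\cdot,s')ds'$, the integral being taken at a fixed point of space. By Lemma \ref{harm}(3) and \eqref{car},
\[
\|\na\theta\|+r^{-1}\|\theta\|\ls\de r^{3/2}.
\]
Let $\chi$ be a cutoff for $B_r(x)\subset B_{2r}(x)$. Since $h\cdot n=0$ on $\pa\Om$,
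\[
\int\chi^2\theta(\cdot,0)^2=2\int_0^\tau\!\!\int\chi^2\theta\dv h=-2\int_0^\tau\!\!\int h\cdot\na(\chi^2\theta)\ls\de^2r^3 .
\]
On the other hand $\dot\theta=-\dv h+u\cdot\na\theta$ and $\theta(\cdot,\tau)=0$. Hence
\[
|\Psi_\tau(y)|\le|\theta(y,0)|+\int_0^\tau(|u||\na\theta|)(X(s,y),s)\,ds .
\]
We integrate over $y\in\Om_r(x)$ and change variables in the last term, where $dy=\sigma\,dX$. By \eqref{basic},
\[
\int_{\Om_r(x)}|\Psi_\tau|dy\ls\de r^3+\|\sigma u\|\,\|\na\theta\|\ls\de r^3 .
\]
This is the first estimate.

For the second, let $y,y'\in\Om_r(x)$ and $d(s)=|X(s,y)-X(s,y')|$. For $s\ge\tau$ both particles lie in $\Om_{2\sqrt s}(x)$. Therefore $d(\tau)\le4r$ and $d'\le\Lambda(x,s)d+C$. By \eqref{Lam}, for small $\de_0$,
\[
\exp\int_{s_1}^s\Lambda(x,s')ds'\ls(s/s_1)^{C\de}\le(s/s_1)^{1/4}\qquad(s_1\le s).
\]
Gronwall's inequality gives $d(s)\ls\tau^{1/4}s^{1/4}+s$. Consequently
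\[
|(\Psi_t-\Psi_\tau)(y)-(\Psi_t-\Psi_\tau)(y')|\ls\int_\tau^t\Lambda(x,s)\big((\tau/s)^{1/16}+s^{1/8}\big)ds\ls\de,
\]
where we summed \eqref{Lam} over dyadic intervals.
\end{proof}

\begin{lemma}\label{lden}
If $\de_0$ is small, then $A_3(T)\le100$, and for $0<t\le T$
\begin{equation}\label{rho}
\|\rho(t)-\bar\rho\|_{L^1}\ls\de,\qquad\|\rho(t)\|_{L^\infty}\ls t^{-1/\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hz},
\begin{equation}\label{div}
-\dv u\le-\dv h-P/\nu+C .
\end{equation}
Hence $\log\sigma(X(t,y),t)\le|\Psi_t(y)|+Ct$. Let $r=\sqrt t$. By Lemma \ref{lbmo}, Lemma \ref{harm}(1) applies to $\Psi_t$ with $K=C\de$. By Jensen's inequality, the mean of $\exp(m|\Psi_t|)$ on $\Om_{2r}(x)$ is at most $C^{C\de}$. For small $\de_0$ we conclude that
\[
\int_{\Om_r(x)}\sigma^m\le\int_{\Om_{2r}(x)}\sigma(X(t,y),t)^{m-1}dy\le2|B_{2r}|\le100r^3 .
\]

Next, $\int\sigma\,dx=|\Om|$, and $1-1/\sigma\le\log\sigma$. So \eqref{bmo} gives
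\[
\|\sigma-1\|_{L^1}=2\int\Big(1-\frac1{\sigma(X(t,y),t)}\Big)_+dy\ls\|\Psi_t\|_{L^1}+t\ls\de .
\]
By \eqref{sig}, $\|\rho-\bar\rho\sigma\|_{L^1}=\|\rho_0-\bar\rho\|_{L^1}\le\de$. This proves the first bound in \eqref{rho}.

Finally, fix $y$ and let $Y(s)=\rho(X(s,y),s)$. By \eqref{div},
\[
Y'\le B'Y-\frac a\nu Y^{\gamma+1},\qquad B(s)\triangleq C\int_{t/2}^s(1+\Lambda(y,s'))ds' .
\]
On $[t/2,t]$ we have $0\le B\ls1$ by \eqref{Lam}. Thus $\tilde Y=Y\exp(-B)$ satisfies $\tilde Y'\le-(a/\nu)\tilde Y^{\gamma+1}$ there. This forces $\tilde Y(t)^\gamma\le2\nu/(a\gamma t)$, whatever the value of $\tilde Y(t/2)$.
\end{proof}

\section{A priori estimates (II): the velocity}

Fix $x_0\in\overline\Om$ and $t\in(0,T]$, and put $r=\sqrt t$. The running time is $s\in(0,t]$. Our aim is the estimate
\begin{equation}\label{goal}
\int_0^t\!\!\int_{\Om_r(x_0)}e\,dxds+t^3\int_{\Om_r(x_0)}\rho|U|^2(x,t)\,dx\ls\de^3r^3 .
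\end{equation}

Let $R=Nr$, where $N\ge1$ is a constant to be chosen. In the three cases we use the weights
\begin{equation}\label{wts}
\text{(i)}\ \ \vp=\Big(1+\frac{|x-x_0|}r\Big)^{-\alpha_1},\qquad\text{(ii)}\ \ \vp=\Gamma^{\alpha},\qquad\text{(iii)}\ \ \vp=\exp\Big(-\frac{|x-x_0|}R\Big).
\end{equation}
In case (ii), $\alpha$ is fixed with $1/3<\alpha<\sqrt{\mu/\nu}$, which is possible precisely when $\lambda<7\mu$, and $\Gamma>0$ solves
\begin{equation}\label{Gam}
-\Delta\Gamma+(1+R^{-2}\rho_0)\Gamma=R^{-2}\mathbf 1_{\Om_R(x_0)}\ \text{ in }\Om,\qquad\pa_n\Gamma=0\ \text{ on }\pa\Om .
\end{equation}
We write
\[
b\triangleq|\na\vp|/\vp,\qquad\tn v^2\triangleq\|\cD v\|_\vp^2+\|bv\|_\vp^2,\qquad K_\vp\triangleq\|\vp\|_{L^{3/2}}.
\]

\begin{lemma}\label{lw}
If $N$ is large and $\de_0$ is small in terms of $N$, then $b\le1/r$, $\vp\ls1\ls\vp(x_0)$, and
\begin{equation}\label{coer}
\tn v^2\ls Q(v,\vp v)+t^{-1}\|\sqrt{\rho(s)}v\|_\vp^2\qquad(v\in V,\ 0<s\le t).
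\end{equation}
The constants do not depend on $N$. In case {\rm(ii)} we also have $\int\rho_0\Gamma\,dx\ls R^3$.
\end{lemma}

\begin{proof}
The pointwise assertions are clear in cases (i) and (iii). In case (ii), test \eqref{Gam} with a nonnegative bump on a ball of radius comparable to $R$ inside $\Om_R(x_0)$. This gives $1\ls\av\Gamma_{1,R}(x_0)$. The Harnack and weak Harnack inequalities \cite[Chapter 8]{GT} hold up to the boundary for the Neumann problem, by flattening and reflection. The weak one yields $1\ls\Gamma$ on $\Om_R(x_0)$. Hence $|\Delta\Gamma|\ls R^{-2}\Gamma$ throughout $\Om$. Harnack's inequality and the local gradient estimate now give $|\na\Gamma|\ls\Gamma/R$, so $b\le1/r$ for large $N$. Testing \eqref{Gam} with $\Gamma$ gives $\|\Gamma\|_{H^1}^2\ls R^{1/2}\|\Gamma\|_{L^6}$. Thus $\|\Gamma\|_{L^6}\ls R^{1/2}$ and $\Gamma\ls\av\Gamma_{6,R}\ls1$. Integrating \eqref{Gam} gives $\int\rho_0\Gamma\,dx\ls R^3$.

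To prove \eqref{coer}, put $f=\sqrt\vp\,v\in V$. By coercivity and \eqref{ims},
\[
\tn v^2\ls Q(f,f)+\|bf\|_{L^2}^2,\qquad Q(f,f)\le Q(v,\vp v)+\frac\nu4\|bf\|_{L^2}^2 .
\]
It therefore suffices to find a fixed $\vartheta<1$ with
\begin{equation}\label{form}
\frac\nu4\|bf\|_{L^2}^2\le\vartheta Q(f,f)+Ct^{-1}\|\sqrt\rho f\|_{L^2}^2 .
\end{equation}
In case (i) this follows from \eqref{hardy}. For the other cases, note that \eqref{trans} with the weight $1$ gives
\begin{equation}\label{tr2}
R^{-2}\|\sqrt{\rho_0}f\|_{L^2}^2\ls t^{-1}\|\sqrt\rho f\|_{L^2}^2+N^{-2}Q(f,f).
\end{equation}
In case (iii), $b^2\ls R^{-2}\rho_0$, and \eqref{form} follows for large $N$.

In case (ii), put $g=|\na\Gamma|/\Gamma$ and test \eqref{Gam} with $|f|^2/\Gamma$. We get
\[
\|gf\|_{L^2}^2\le2\|gf\|_{L^2}\|\na f\|_{L^2}+\int(1+R^{-2}\rho_0)|f|^2dx .
\]
Hence $\|gf\|_{L^2}^2\le4\|\na f\|_{L^2}^2+2\int(1+R^{-2}\rho_0)|f|^2dx$. Since $b=\alpha g$ and $\nu\alpha^2<\mu$, \eqref{gard} provides a fixed $\vartheta'<1$ such that
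\[
\frac\nu4\|bf\|_{L^2}^2\le\vartheta'Q(f,f)+C\|f\|_{L^2}^2+CR^{-2}\|\sqrt{\rho_0}f\|_{L^2}^2 .
\]
Moreover,
\[
\underline\rho\|f\|_{L^2}^2\le\|\sqrt{\rho_0}f\|_{L^2}^2+\|\rho_0-\bar\rho\|_{L^{3/2}}\|f\|_{L^6}^2\ls R^{-2}\|\sqrt{\rho_0}f\|_{L^2}^2+\de^{2/3}Q(f,f).
\]
Together with \eqref{tr2}, these give \eqref{form} with $\vartheta=(1+\vartheta')/2$.
\end{proof}

In case (ii), $N$ is now fixed. In case (iii) it will be fixed in Lemma \ref{liii}, and until then no constant depends on it. The next two estimates are common to all three cases.

\begin{lemma}\label{len}
Let $v\in V$ be independent of time and $w=u-v$. Then, for some $c>0$,
\begin{equation}\label{e0}
\frac d{ds}\|\sqrt\rho w\|_\vp^2+c\tn w^2\ls\frac{\|\sqrt\rho w\|_\vp^2+t\|\sqrt\rho\na v\|_\vp^2}{\sqrt{st}}+\|\cD v\|_\vp^2+K_\vp .
\end{equation}
Furthermore, for $k=2,3$,
\begin{equation}\label{e2}
t^k\|\sqrt\rho U(t)\|_\vp^2+\int_0^t\big(s^k\tn U^2+s^{k-1}\|\sqrt\rho U\|_\vp^2\big)ds\ls\int_0^ts^{k-2}\big(\|\cD u\|_\vp^2+K_\vp\big)ds .
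\end{equation}
\end{lemma}

\begin{proof}
We shall use $|u|\ls s^{-1/2}$, $|\cD(\vp f)|\ls\vp(|\cD f|+b|f|)$ and $\|P\|_\vp^2\le\|P\|_{L^6}^2K_\vp\ls K_\vp$. Testing \eqref{weak} with $\vp w$ gives
\[
\frac12\frac d{ds}\|\sqrt\rho w\|_\vp^2+Q(w,\vp w)=-Q(v,\vp w)+\int\Big(P\dv(\vp w)+\frac\rho2|w|^2u\cdot\na\vp-\rho\vp(u\cdot\na v)\cdot w\Big)dx .
\]
Now \eqref{e0} follows from \eqref{coer} and Young's inequality.

Next take $\vp U$ in Lemma \ref{mat}. We have $(1+b)|u|\ls s^{-1}$ and $|u|^3|U|\ls s^{-1}(|U|^2+|u|^2)$. With \eqref{coer} and \eqref{trans} we obtain
\begin{equation}\label{e2a}
\frac d{ds}\|\sqrt\rho U\|_\vp^2+c\tn U^2\ls s^{-1}\big(\|\sqrt\rho U\|_\vp^2+\|\cD u\|_\vp^2\big)+\int(|\cD u|^4+P^2|\cD u|^2)\vp\,dx .
\end{equation}
By \eqref{fub}, the bound $\av{\cD u}_{4,\sqrt s}\ls s^{-1}$ and \eqref{l4}, the last integral is
\[
\ls s^{-2}\int\big(\av{\cD u}_{4,\sqrt s}^2+\av P_{4,\sqrt s}^2\big)\vp\,dx\ls s^{-2}\big(s\|\sqrt\rho\dot u\|_\vp^2+\|\cD u\|_\vp^2+K_\vp\big).
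\]
Here we used $\int\av f_{6,\kappa\sqrt s}^2\vp\,dx\ls\|f\|_{L^6}^2K_\vp$ for $f=P$ and $f=\cD z$. By \eqref{trans},
\begin{equation}\label{diff}
\|\sqrt\rho(U-\dot u)\|_\vp^2\ls s^{-1}\|\cD u\|_\vp^2 .
\end{equation}
So the right side of \eqref{e2a} is $\ls s^{-1}\|\sqrt\rho U\|_\vp^2+s^{-2}(\|\cD u\|_\vp^2+K_\vp)$.

On the other hand, testing \eqref{weak} with $\vp U$ and using \eqref{diff} gives
\[
\|\sqrt\rho U\|_\vp^2\ls\big(\|\cD u\|_\vp+K_\vp^{1/2}\big)\tn U+s^{-1}\|\cD u\|_\vp^2 .
\]
Thus $s^{-1}\|\sqrt\rho U\|_\vp^2\le\eta\tn U^2+C_\eta s^{-2}(\|\cD u\|_\vp^2+K_\vp)$ for every $\eta>0$. Multiply \eqref{e2a} by $s^k$, take $\eta$ small and integrate. There is no contribution from $s=0$, because $\sqrt\rho U\in L^\infty(0,T;L^2)$. This proves \eqref{e2}.
\end{proof}

\begin{lemma}
The estimate \eqref{goal} holds in cases {\rm(i)} and {\rm(ii)}.
\end{lemma}

\begin{proof}
Recall that $\ve^2=\de^3$. We claim that some $v\in V$ satisfies, for all $s\le t$,
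\begin{equation}\label{v}
\|\sqrt{\rho_0}(u_0-v)\|_\vp^2+t\|\cD v\|_\vp^2+t\|\sqrt{\rho(s)}\na v\|_\vp^2+\int_{\Om_r(x_0)}|v|^2dx\ls\ve^2r .
\end{equation}

In case (i), choose $v\in W_0^{1,p}$ with $\|\sqrt{\rho_0}(u_0-v)\|_{L^p}+r\|\na v\|_{L^p}\le2\ve r^{3/p-1}$. Since $\beta\le m$ and $\alpha_1\beta=4$, \eqref{basic} gives
\[
\int(1+\rho^\beta)\vp^\beta dx\ls\int\vp^\beta dx\ls r^3 .
\]
As $2/p+1/\beta=1$, H\"older's and Poincar\'e's inequalities bound the first three terms of \eqref{v} by $C\ve^2r^{6/p-2}r^{3/\beta}=C\ve^2r$. The last term is $\ls r^{5-6/p}\|v\|_{L^{3p/(3-p)}}^2\ls\ve^2r$.

In case (ii), take $v=0$. Put $k=\ve/R$ and $\ell=2/(1-\alpha)>3$. By Lemma \ref{lw} and the weak $L^3$ bound,
\begin{align*}
\int\rho_0|u_0|^2\Gamma^\alpha dx&\ls\int_{\{|u_0|>k\}}\rho_0|u_0|^2dx+\Big(\int_{\{|u_0|\le k\}}\rho_0|u_0|^\ell dx\Big)^{1-\alpha}\Big(\int\rho_0\Gamma dx\Big)^\alpha\\
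&\ls\ve^3k^{-1}+(\ve^3k^{\ell-3})^{1-\alpha}R^{3\alpha}\ls\ve^2r .
\end{align*}
This proves the claim.

In both cases $K_\vp\ls1$ and $t\le\de^3r$. Since $\int_0^t(st)^{-1/2}ds=2$, Gronwall's inequality in \eqref{e0}, followed by \eqref{e2} with $k=2$, gives
\[
t^2\|\sqrt\rho U(t)\|_\vp^2+\int_0^t\big(\tn{u-v}^2+\|\cD u\|_\vp^2+s^2\tn U^2\big)ds\ls\de^3r .
\]
On $\Om_r(x_0)$ the weight is comparable to $1$, so $\int_{\Om_r(x_0)}|f|^2dx\ls r^2\|\sqrt\vp f\|_{L^6}^2\ls r^2\tn f^2$. Applying this to $u-v$ and $U$, and using \eqref{v} and $s\le r^2$, we obtain \eqref{goal}.
\end{proof}

In case (iii) the initial energy is not controlled, so we work one derivative lower. Put
\[
W(s)\triangleq\int_s^tu(s')ds',\qquad W_0\triangleq W(0),\qquad\Phi\triangleq\int\vp\,dx\ls N^3r^3 .
\]
Cover $\overline\Om$ by balls $B_r(x_j)$, $x_j\in\overline\Om$, of bounded overlap, with a subordinate partition of unity $\chi_j$ satisfying $|\na\chi_j|\ls1/r$. Then $\sum_j\vp(x_j)r^3\ls\Phi$. We first estimate the convection term.

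\begin{lemma}\label{lconv}
In case {\rm(iii)},
\[
\int_0^t\!\!\int\rho|u|^2|\na(\vp W)|\,dxds\ls\de^3\Phi+\de^2\Phi^{1/2}\|\na W_0\|_\vp .
\]
\end{lemma}

\begin{proof}
Let $Z=\int_0^t|\na z|ds$, so that $\|Z\|_{L^6}\ls t$. We claim that
\begin{equation}\label{max}
\av{\na W(s)}_{2,\sqrt s}(x)\ls\de+\av{\na W_0}_{1,\sqrt s}(x)+\av Z_{2,\sqrt s}(x).
\end{equation}
Indeed, $H=\int_s^t\na h\,ds'$ satisfies $|\na W(s)-H|\le Z$. By \eqref{Lam},
\[
\operatorname*{osc}_{\Om_{\sqrt s}(x)}H\ls\int_s^t\Lambda(x,s')(s/s')^{1/8}ds'\ls\de .
\]
Choose $0\le\psi\in C_c^\infty(\Om_{\sqrt s}(x))$ with $\int\psi=1$ and $\psi+\sqrt s|\na\psi|\ls s^{-3/2}$. Since $|W_0-W(s)|\le4\de\sqrt s$, integration by parts gives $|\int\psi\na(W_0-W(s))|\ls\de$. So $|\int\psi H|$ is bounded by the right side of \eqref{max}, and the claim follows.

Consider the measure $d\mathfrak m=\av{\rho|u|^2(s)}_{2,\sqrt s}(x)\,dxds$. By \eqref{mult} its density is $\ls\av e_{1,\kappa\sqrt s}$. Hence \eqref{boot} shows that Lemma \ref{harm}(2) applies with $K=C\de^2$. Let $E_j=\Om_{2r}(x_j)\times(0,t)$, so that $\mathfrak m(E_j)\ls\de^2r^3$. We apply Lemma \ref{harm}(2) to the restrictions of $|\na W_0|$ and $Z^2$ to $\Om_{3r}(x_j)$. With \eqref{max} and H\"older's inequality this gives
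\begin{align*}
\int_0^t\!\!\int_{\Om_r(x_j)}\rho|u|^2(\de+|\na W|)\,dxds&\ls\int_{E_j}\big(\de+\av{\na W(s)}_{2,\sqrt s}\big)d\mathfrak m\\
&\ls\de^2r^3\big(\de+\av{\na W_0}_{2,3r}(x_j)+\av Z_{4,3r}(x_j)\big).
\end{align*}
Here $\av Z_{4,3r}\ls tr^{-1/2}\le\de$. Finally $|\na(\vp W)|\ls\vp(\de+|\na W|)$, because $|W|\le4\de r$. Multiply by $\vp(x_j)$, sum over $j$, and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{liii}
The estimate \eqref{goal} holds in case {\rm(iii)}.
\end{lemma}

\begin{proof}
Let $E=\int_0^t(\|u\|_\vp^2+s\|\cD u\|_\vp^2)ds$ and $Y=E+\|\na W_0\|_\vp^2$. Take $v=0$ in \eqref{e0}, multiply by $s$ and integrate. Combining the result with \eqref{trans} and $\rho_0\ge\underline\rho$, we find
\begin{equation}\label{E}
E\ls\int_0^t\|\sqrt\rho u\|_\vp^2ds+t^2K_\vp .
\end{equation}
The Cauchy--Schwarz inequality and Lemma \ref{harm}(3) give
\begin{equation}\label{W}
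\sup_{s}\|W(s)\|_\vp^2+\int_0^t\|\cD W\|_\vp^2ds\ls tE .
\end{equation}
Test the momentum equation in \eqref{ns} with $\vp W(s)\in V$ and integrate by parts in time:
\begin{equation}\label{low}
\begin{aligned}
\int_0^t\|\sqrt\rho u\|_\vp^2ds+\int_0^tQ(u,\vp W)ds&=\int\rho_0u_0\cdot\vp W_0\,dx+\int_0^t\!\!\int P\dv(\vp W)\,dxds\\
&\quad+\int_0^t\!\!\int\rho u\cdot(u\cdot\na)(\vp W)\,dxds .
\end{aligned}
\end{equation}

Write $\fq(f,\vp g)=\vp\fq(f,g)+\mathfrak b(f,g)$. Here $\mathfrak b$ is bilinear, independent of time, and satisfies $|\mathfrak b(f,g)|\ls R^{-1}\vp|\cD f||g|$. Since $u=-\pa_sW$, the symmetry of $\fq$ and Fubini's theorem give
\[
\int_0^t\fq(u,W)ds=\frac12\fq(W_0,W_0),\qquad\int_0^t\mathfrak b(u,W)ds=\int_0^t\mathfrak b(W_0-W,u)ds .
\]
By \eqref{gard} and \eqref{W}, it follows that
\[
\int_0^tQ(u,\vp W)ds\ge\frac\mu4\|\na W_0\|_\vp^2-C(t+N^{-1})Y .
\]

For the initial term, the definition of the $\BMO^{-1}$ norm gives
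\[
\Big|\int\rho_0u_0\cdot\vp W_0\,dx\Big|\le\ve r^{3/2}\sum_j\|\chi_j\vp W_0\|_{H^1}\ls\ve\Phi^{1/2}\big(\|\na W_0\|_\vp+r^{-1}\|W_0\|_\vp\big)\ls\ve\Phi^{1/2}Y^{1/2}.
\]
By \eqref{basic} and \eqref{fub}, $\|P\|_\vp^2\ls\Phi$. So \eqref{W} bounds the pressure term by $Ct\Phi^{1/2}Y^{1/2}$. The last term of \eqref{low} is covered by Lemma \ref{lconv}. With \eqref{E} we arrive at
\[
Y\ls(t+N^{-1})Y+(\ve+t+\de^2)\Phi^{1/2}Y^{1/2}+\de^3\Phi+t^2K_\vp ,
\]
with a constant independent of $N$.

We now fix $N$ large and then take $\de_0$ small. Then $\Phi\ls r^3$ and $t^2K_\vp\ls r^6\le\de^3r^3$, so $Y\ls\de^3r^3$. The right side of \eqref{e2} with $k=3$ is therefore $\ls\de^3r^3$. Finally, \eqref{trans} gives $s^2\|U\|_\vp^2\ls s^2\|\sqrt\rho U\|_\vp^2+s^3\|\na U\|_\vp^2$, and \eqref{goal} follows.
\end{proof}

\begin{lemma}\label{lclose}
In all three cases, $A_1(T)\ls\de^{3/2}$ and $A_2(T)\ls\de^3$.
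\end{lemma}

\begin{proof}
The second bound is contained in \eqref{goal}, since $x_0$ and $t$ were arbitrary. As $|\pa_su|\ls|U|+s^{-1/2}|\cD u|$, we have at each point
\[
t|u(t)|^2=\int_0^t(|u|^2+2su\cdot\pa_su)ds\ls\int_0^te\,ds .
\]
Thus \eqref{goal}, \eqref{U} and \eqref{boot} give, at time $t$ and for all centers,
\[
r\av u_{2,r}+r^3\av{\sqrt\rho\dot u}_{2,r}\ls\de^{3/2}.
\]
Test \eqref{weak} with $\chi^2u$, where $\chi$ is a cutoff for $B_r\subset B_{2r}$. By \eqref{ims}, coercivity and $\|\chi u\|_{L^6}\ls\|\chi u\|_{H^1}$,
\[
\av{\cD u}_{2,r}\ls r^{-1}\av u_{2,2r}+r\av{\rho\dot u}_{6/5,2r}+\av P_{2,2r}\ls\de^{3/2}t^{-1}+1 .
\]
Now \eqref{l4} yields $t\av{\cD u}_{4,r}\ls\de^{3/2}+t^{3/4}\ls\de^{3/2}$. By Morrey's inequality, $r|u|\ls t\av{\na u}_{4,\kappa r}+r\av u_{2,\kappa r}\ls\de^{3/2}$.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

\subsection{Proof of Theorem \ref{th1}}

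As a function of $(\rho,\bar\rho)\in[0,\hat\rho]^2$, $G$ is continuous, and positive off the diagonal. Hence \eqref{dens} makes $\|\rho_0-\bar\rho\|_{L^1}$ small with $\ve$, uniformly in $\bar\rho$. For each $\de\le\de_0$, the assumptions on the data in Proposition \ref{pr} therefore hold once $\ve$ is small enough.

By \eqref{class} and \eqref{sig}, the functions $A_1,A_2,A_3$ are continuous on $(0,T^*)$. As $T\to0$, $A_1$ and $A_2$ tend to $0$, because $u\in C([0,T];H^2)$ and $U\in L^2(0,T;H^1)$. Also $\limsup A_3\le4\pi/3$, because $\sigma\to1$ uniformly. By Proposition \ref{pr} and continuity, \eqref{boot2} and all the estimates of Sections 3 and 4 hold whenever $T\le T_\de$ and $T<T^*$.

We apply this first with $\de=\de_0$, and put $T_0=T_{\de_0}$. If $T^*\le T_0$, then \eqref{boot2}, \eqref{rho}, \eqref{goal} and \eqref{U} would make the left side of \eqref{blow} finite. Hence $T^*>T_0$. The same estimates give
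\[
\|\rho(T_0)\|_{L^\infty}\le\rho^*,\qquad\|u(T_0)\|_{H^1}\le M,
\]
where $\rho^*$ and $M$ do not depend on the data or on $\ve$. Let $\ve^*$ be the corresponding constant in Lemma \ref{CL}. We claim that $\mathcal E(T_0)\le\ve^*$ if $\ve$ is small.

In cases (i) and (ii), $\|\sqrt{\rho_0}u_0\|_{L^2}\ls\ve$; in case (i) take $r=1$ in the definition of $[u_0]_p$. So $\mathcal E(T_0)\le\mathcal E(0)\ls\ve$.

In case (iii), we apply the estimates once more, with a smaller $\de$, at the time $t_1=\de^2\le T_0$. Lemmas \ref{lclose} and \ref{lden} give
\[
\|u(t_1)\|_{L^\infty}\ls\de^{1/2},\qquad\|\rho(t_1)-\bar\rho\|_{L^1}\ls\de,\qquad\|\rho(t_1)\|_{L^{12\gamma}}\ls1 .
\]
Since $G(\rho)\ls|\rho-\bar\rho|+|\rho-\bar\rho|^\gamma$, interpolation bounds $\mathcal E(t_1)$ by a constant times a positive power of $\de$. We choose $\de$ so that this bound is at most $\ve^*$, and then choose $\ve$ accordingly. As $\mathcal E(T_0)\le\mathcal E(t_1)$, the claim is proved.

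The data $(\rho,u)(T_0)$ are regular, with $g=-\sqrt\rho\dot u(T_0)$. Lemma \ref{CL} and uniqueness show that $T^*=\infty$, that $\rho\le2\rho^*$ for $t\ge T_0$, and that \eqref{decay} holds for $t\ge2$. Together with Lemma \ref{lden}, this gives \eqref{main}. If $\rho_0(y)=0$ for some $y\in\Om$, then by \eqref{sig} $\rho(T_0)$ vanishes at $X(T_0,y)\in\Om$. So Lemma \ref{CL} also gives \eqref{growth}. \qed

\subsection{Proof of Theorem \ref{th2}}

We may decrease $\eta$. So assume that $\eta\le T_0$ and, by \eqref{emb}, that case (i) of Theorem \ref{th1} applies whenever $\|u_0\|_{H^{1/2}}\le\eta$. Point evaluation is unbounded on $C_c^\infty(\Om)$ for the $H^{3/2}$-norm. Averaging over rotations, we find radial $\psi\in C_c^\infty(\Om)$ with $\|\na\psi\|_{H^{1/2}}\le\eta$, $|\bar\psi|\le1$, and $\psi(0)$ as large as we please. Let $u_0=\na\psi$.

The solution is global, and $\|u(\eta)\|_{L^\infty}\le\eta^{-1/2}$ by \eqref{boot2}. By uniqueness it is radial: $u=v(r,t)x/r$ with $r=|x|$, and $v=0$ at $r=0$ and $r=1$. Since $\curl u=0$, the flux $F=\nu\dv u-P$ satisfies
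\[
F_r=(\rho v)_t+r^{-2}(r^2\rho v^2)_r,\qquad\bar F=-\bar P .
\]
Multiplying by $1-r^3$ and integrating over $(0,1)$ gives
\[
-F(0,t)-\bar P=\frac d{dt}\int_0^1(1-r^3)\rho v\,dr+\int_0^1\Big(\frac2r+r^2\Big)\rho v^2dr .
\]
At the origin, $\nu\,\pa_t\log\rho=-F-P$. Dropping two nonnegative terms, we obtain
\[
\nu\,\pa_t\log\rho(0,t)\ge\frac d{dt}\int_0^1(1-r^3)\rho v\,dr-P(0,t).
\]
Suppose that $\rho\le K$ on $\Om\times(0,\eta)$. We integrate over $(0,\eta)$ and use $-\int_0^1(1-r^3)\psi'dr=\psi(0)-\bar\psi$. This yields
\[
\nu\log K\ge\psi(0)-1-K\eta^{-1/2}-aK^\gamma\eta ,
\]
which is false when $\psi(0)$ is large. \qed

\end{document}
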